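# Ergodicity of dissipative particle dynamics in dimensions two and higher, and the density threshold for a spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dissipative particle dynamics (DPD) is a standard model of mesoscopic fluids. Its ergodicity has been known only in dimension one at high density. We prove that in every dimension $d\ge2$ and at every density, DPD converges to its Gibbs measure in total variation from almost every initial state. The convergence is exponential, with an $L^2$ spectral gap, when the interaction range exceeds the packing distance of $N$ points in the box. There is no gap when the range is smaller. The results cover both the usual soft forces and singular forces such as truncated Lennard-Jones forces.

## 1. Introduction

### The model

Let $d\ge2$, $N\ge2$, $\mathbb T=\mathbb R^d/(L\mathbb Z)^d$ and $0<r_c<L/2$. For $q\in\mathbb T^N$, let $r_{ij}$ be the distance between $q_i$ and $q_j$. When $0<r_{ij}<L/2$, let $x_{ij}\in\mathbb R^d$ be the shortest representative of $q_i-q_j$, and put $e_{ij}=x_{ij}/r_{ij}$. With unit masses and temperature, DPD [HK, EW] is the system
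$$
dq_i=v_i\,dt,\qquad
dv_i=\sum_{j\ne i}e_{ij}\Big[\big(F_{ij}(r_{ij})-w(r_{ij})^2\,e_{ij}\cdot(v_i-v_j)\big)dt+\sqrt2\,w(r_{ij})\,dW_{ij}\Big].\tag{1}
$$
The $W_{ij}=W_{ji}$, $i<j$, are independent standard Brownian motions. We assume:

* **(H1)** $w$ is Lipschitz on $[0,\infty)$, positive on $[0,r_c)$, and zero on $[r_c,\infty)$.
* **(H2)** $F_{ij}=F_{ji}=-U_{ij}'$ is locally Lipschitz and bounded below on $(0,\infty)$. Moreover $U_{ij}=0$ on $[r_c,\infty)$, and $|F_{ij}|\le Cw$ on $[r_c/2,r_c]$.

The standard model has $w$ and $F_{ij}$ proportional to $(1-r/r_c)_+$. The repulsion at $r=0$ may be arbitrarily singular. With the standard $w$, the hypotheses therefore also cover Weeks–Chandler–Andersen and shifted-force Lennard-Jones potentials of range at most $r_c$.

Momentum is conserved. After a Galilean transformation the motion takes place in $M\times E$, where
$$M=\Big\{q\in\mathbb T^N:\sum q_i=0\Big\},\qquad E=\Big\{v\in(\mathbb R^d)^N:\sum v_i=0\Big\}.$$
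Here $M$ is a flat torus with tangent space $E$. Let $M^\circ=\{q\in M:\min r_{ij}>0\}$ and $\Omega=M^\circ\times E$. Let $\gamma$ be the standard Gaussian measure on $E$. The Gibbs probability measure is
$$\mu\propto e^{-U(q)}\,dq\,\gamma(dv),\qquad U=\sum_{i<j}U_{ij}(r_{ij}).$$

### Previous results

Shardlow and Yan [SY] proved geometric ergodicity for $d=1$ at high density. Leimkuhler and Shang [LS] record this as the only case in which ergodicity has been established. In November 2026, Wu and Shang [WS] still describe the extension to higher dimensions as highly nontrivial, and have to assume that equilibrium correlations are integrable in time. I know of no earlier ergodicity theorem for (1) with $d\ge2$.

Two neighbouring theories do not apply. The results for singular forces in [LM, DNT] use friction that is nondegenerate in all velocity directions. The results for spatially degenerate relaxation in [HL, DHHM] relax all velocity directions wherever relaxation acts. In (1), friction acts only on nearby pairs, and only along the line joining them.

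### The result

Let $P_t$ be the transition kernel of (1), and put $\Delta_t(z)=\sup_B|P_t(z,B)-\mu(B)|$. Write $\|\cdot\|$ for the norm of complex $L^2(\mu)$, and $L^2_0$ for the mean-zero subspace. Define the *packing distance*
$$r_*=\max_{q\in\mathbb T^N}\min_{i<j}r_{ij}.$$

**Theorem 1.** *Assume (H1) and (H2). For $\mu$-almost every initial state, (1) has a unique global solution in $\Omega$, and $\mu$ is invariant.*

**(a)** *For all $N$ and $L$, $\Delta_t(z)\to0$ as $t\to\infty$ for $\mu$-almost every $z$.*

**(b)** *If $r_c>r_*$, there are $C,c>0$ and $\Psi\in L^2(\mu)$ such that, for all $t\ge0$,*
$$\|P_tf\|\le Ce^{-ct}\|f\|\quad(f\in L^2_0),\qquad \Delta_t(z)\le \Psi(z)e^{-ct}\quad(\mu\text{-a.e. }z).$$

**(c)** *If $r_c<r_*$, then $P_t$ has norm $1$ on $L_0^2$ for every $t$, and $\int\Delta_t\,d\mu\ge c\,t^{-d(N-1)}$ for $t\ge1$.*

Comparing volumes shows that (b) applies in dimension three whenever $Nr_c^3/L^3>6/\pi$. This includes the standard density $Nr_c^3/L^3=3$ of Groot and Warren [GW] and the density used in [WS]. In these regimes, Green–Kubo integrals of mean-zero $L^2$ observables converge absolutely.

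The words "almost every" cannot be removed. If all positions lie in a coordinate hyperplane and all velocities are parallel to it, this remains true for as long as the solution exists. For $d\ge3$, the Gibbs measure of this flat system is a second invariant probability measure.

The constants in (b) come from a compactness argument and are not explicit. The borderline case $r_c=r_*$ is covered by (a), but we do not determine its rate.

### Method

Our starting point is the key idea of Duong, Nguyen and Tao [DNT]. They control singular forces under state-dependent friction with the corrector
$$\sum_i\Big\langle v_i,\sum_{j\ne i}e_{ij}\Big\rangle=\sum_{i<j}e_{ij}\cdot(v_i-v_j),$$
introduced for constant friction by Lu and Mattingly [LM]. It is a particle analogue of the interaction Morawetz functional [CKSTT]. It involves only radial relative velocities, which are exactly what DPD damps. Its transport derivative contains a signed term that is discarded in [DNT]. We use that term to control the undamped transverse velocities and near-collisions.

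The flat invariant sets obstruct the usual minorization on energy sublevel sets. We therefore use the corrector as a multiplier for approximate eigenfunctions, in a contradiction argument modelled on damped waves [Le]. Section 3 shows that approximate eigenfunctions vanish near generic states. Sections 4 and 5 show that they concentrate neither at collisions nor on flat clusters. Section 6 shows that for $r_c>r_*$ no other possibility remains. As in [LO], invariance in the noise directions lets us discard the forces.

## 2. Preliminaries

We index pairs by $a=\{i,j\}$ with $i<j$, and write $r_a=r_{ij}$, $w_a=w(r_a)$ and $F_a=F_{ij}(r_a)$. For $y\in\mathbb R^d$, let $y^{ij}\in E$ have $y$ in slot $i$, $-y$ in slot $j$, and zeros elsewhere. Put
$$b_a=(e_{ij})^{ij},\qquad v_a=v_i-v_j,\qquad s_a=b_a\cdot v=e_{ij}\cdot v_a,\qquad v_a^\perp=v_a-s_ae_{ij}.$$
Let $J=\sum_aw_a^2s_a^2$, $A=v\cdot\nabla_q$ and $X_a=b_a\cdot\nabla_v$. The adjoint of $X_a$ in $L^2(\gamma)$ is $X_a^*=-X_a+s_a$. The generator of (1) is
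$$\mathcal L=\mathcal A-\sum_aw_a^2X_a^*X_a,\qquad \mathcal A=A+\sum_aF_aX_a.\tag{2}$$
By (H2), $U$ is bounded below. Also $F_a\in L^1(\mu)$, because $|F_{ij}|\le F_{ij}+C$ and $F_{ij}e^{-U_{ij}}=(e^{-U_{ij}})'$.

**Gaussian inequalities.** For fixed $q$, let $\Pi_a$ integrate out the component of $v$ along $b_a$ with respect to $\gamma$. For $y\in E$,
$$\|(y\cdot v)g\|_{L^2(\gamma)}\le2\|y\cdot\nabla g\|_{L^2(\gamma)}+|y|\,\|g\|_{L^2(\gamma)},\qquad \|g-\Pi_ag\|_{L^2(\gamma)}\le\|X_ag\|_{L^2(\gamma)}.\tag{3}$$
The first follows by integration by parts. The second is the Gaussian Poincaré inequality.

**Collision cutoffs.** For small $\varepsilon>0$, let $M_\varepsilon=\{q:\min_ar_a>\varepsilon\}$. Let $\psi_\varepsilon=\prod_a\theta(r_a/\varepsilon)$, where $\theta$ is smooth and nondecreasing, zero on $[0,1]$ and one on $[2,\infty)$. Then
$$A\psi_\varepsilon=\sum_ap_as_a,\qquad p_a\in C_c^\infty(M^\circ),\qquad 0\le p_a\le C\varepsilon^{-1}\mathbf 1_{\varepsilon\le r_a\le2\varepsilon}.\tag{4}$$

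**The driftless process.** Given $\varepsilon$, choose Lipschitz maps $\sigma_a:M\to E$ equal to $\sqrt2\,w_ab_a$ on $M_\varepsilon$. Let $\hat{\mathbf P}_z$ be the law, started from $z$, of
$$dq=v\,dt,\qquad dv=\sum_a\sigma_a(q)\,dW_a.\tag{5}$$
While $q\in M_\varepsilon$, equation (1) is (5) with $dW_a$ replaced by $dW_a+c_a\,dt$, where
$$c_a=\frac{F_a/w_a-w_as_a}{\sqrt2}\,\mathbf 1_{r_a<r_c},\qquad \sum_ac_a^2\le C_\varepsilon+J.\tag{6}$$
By Girsanov's theorem and localization, the two laws on $[0,t]$ are equivalent on the paths that stay in $M_\varepsilon$.

Call $\varphi\in C^1(\Omega)$ a *test function* if $\varphi$, $\nabla_v\varphi$ and $\nabla_q\varphi/(1+|v|)$ are bounded. Let $\mathcal R(q,v)=(q,-v)$, acting on functions by composition.

**Proposition 2.** *The solution $Z_t=(q_t,v_t)$ of (1) is global for $\mu$-almost every initial state. The measure $\mu$ is invariant, and $P_t$ is a strongly continuous contraction semigroup on $L^2(\mu)$ with $P_t^*=\mathcal RP_t\mathcal R$.*

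*Its generator has a core $\mathcal C$ of bounded functions, containing the constants, on which (2) holds in distributions on $\Omega$. If $f\in\mathcal C$, $\|f\|=1$, $\lambda\in\mathbb R$ and $h=(\mathcal L-i\lambda)f$, then*
$$\sum_a\|w_aX_af\|^2\le\|h\|,\tag{7}$$
*and every test function satisfies*
$$\Big|\int(\mathcal A\varphi)|f|^2d\mu\Big|\le C\big(\|\varphi\|_\infty\|h\|+\|\nabla_v\varphi\|_\infty\|h\|^{1/2}\big).\tag{8}$$

*Proof.* Choose smooth $w^k$ and $U_a^k$, supported in $[0,L/2)$ and constant near $0$, with $w^k=0$ near $0$. Arrange that $w^k,U_a^k,F_a^k$ converge to $w,U_a,F_a$ locally uniformly on $(0,\infty)$, with locally uniform Lipschitz bounds. We may take $w^k$ uniformly bounded and $U_a^k$ uniformly bounded below. Define $\mathcal A_k$ and $\mu_k$ using these potentials. The densities of $\mu_k$ with respect to $dq\,d\gamma$ are uniformly bounded and converge almost everywhere to that of $\mu$.

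Let $\chi_k\in C_c^\infty(E;[0,1])$ equal $1$ for $|v|\le k$, and set
$$\mathcal L_k=\mathcal A_k-\sum_aX_a^*(\chi_kw_a^k)^2X_a.$$
This diffusion has smooth coefficients with bounded derivatives, and it is Hamiltonian at high energy. Its semigroup $P_t^k$ therefore preserves $C_c^\infty(M\times E)$. Integration by parts shows that $\mu_k$ is invariant and that $(P_t^k)^*=\mathcal RP_t^k\mathcal R$.

The coefficients of (1) are locally Lipschitz on $\Omega$, so there is a unique solution up to a lifetime $\tau_\infty$. The approximations converge to it in probability up to exit from any compact subset of $\Omega$. Since $d\ge2$, the integrals $\int|v|r_a^{-1}d\mu_k$ are bounded. Fatou's lemma and stationarity of the approximations give
$$\mathbf E_\mu\int_0^{T\wedge\tau_\infty}\frac{|v_t|}{r_a(q_t)}\,dt<\infty.$$
Thus each $\log r_a$ has finite variation on $[0,T\wedge\tau_\infty)$, so the path stays in some $M_\varepsilon$. There the coefficients grow at most linearly in $v$. Hence $\tau_\infty=\infty$ almost surely. Consequently $P_t^k\phi\to P_t\phi$ almost everywhere for bounded continuous $\phi$, and invariance and the adjoint formula pass to the limit. Path continuity gives strong continuity.

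Let $\mathcal C$ be spanned by the constants and the functions $\int\vartheta(t)P_t\phi\,dt$, with $\vartheta\in C_c^\infty(0,\infty)$ and $\phi\in C_c^\infty(M\times E)$. It is a dense, $P_t$-invariant subspace of the domain, so it is a core. For $f\in\mathcal C$, define $f^k$ by replacing $P_t$ with $P_t^k$. Then $f^k\to f$ and $h^k=(\mathcal L_k-i\lambda)f^k\to h$ boundedly and almost everywhere. This gives (2) in distributions.

With $\Gamma_k=\sum_a|\chi_kw_a^kX_af^k|^2$, we have
$$\mathcal L_k|f^k|^2=2\operatorname{Re}(\overline{f^k}h^k)+2\Gamma_k.$$
Integration gives $\int\Gamma_k\,d\mu_k=-\operatorname{Re}\int\overline{f^k}h^k\,d\mu_k$, and (7) follows by weak lower semicontinuity. Integration against $\varphi\in C_c^1(\Omega)$ gives
$$\int(\mathcal A_k\varphi)|f^k|^2d\mu_k=-\int\Big[2\varphi\operatorname{Re}(\overline{f^k}h^k)+2\varphi\Gamma_k+\sum_a(\chi_kw_a^k)^2X_a\varphi\,X_a|f^k|^2\Big]d\mu_k.$$
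Cauchy–Schwarz and passage to the limit prove (8) for such $\varphi$.

For a general test function, multiply by $\psi_\varepsilon(q)\chi_1(v/R)$. The additional terms in $\mathcal A\varphi$ are $O(\varepsilon^{d-1}+R^{-1})$ in $L^1(\mu)$. They vanish in the limit because $f$ is bounded. ∎

A *quasimode* is a sequence $f_n\in\mathcal C\cap L_0^2$, together with numbers $\lambda_n\in\mathbb R$, such that
$$\|f_n\|=1,\qquad h_n:=(\mathcal L-i\lambda_n)f_n\to0\ \text{ in }L^2(\mu).$$
Below, $o(1)$ always refers to $n\to\infty$ with the other parameters fixed.

## 3. Quasimodes vanish near generic states

Let $\Lambda\subset E$ be the lattice of those $\ell$ for which $e^{i\ell\cdot q}$ is a character of $M$. Call $(q,v)$ *generic* if the ray $\{q+tv:t\ge0\}$ lies in $M^\circ$ and is dense in $M$.

If $\ell\cdot v\ne0$ for all $\ell\in\Lambda\setminus\{0\}$, then $(q,v)$ is generic for almost every $q$. This follows from Kronecker's theorem and the fact that collisions have codimension $d\ge2$.

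For $(q,v)\in\Omega$, consider the following linear equations for $(\xi,\eta)\in E\times E$:
$$b_a(q+tv)\cdot(\eta-t\xi)=0.\tag{9}$$
They are imposed for all $a$ and all $t\ge0$ before the first collision of the ray, whenever $r_a(q+tv)<r_c$. Let $\mathcal G$ be the set of $(q,v)$ for which they force $\xi=\eta=0$. This set is open, since finitely many of the equations suffice.

Every generic point lies in $\mathcal G$. Indeed, given $q'$ with $0<r_a(q')<r_c$, let $t\to\infty$ along times with $q+tv\to q'$. Then (9) gives $b_a(q')\cdot\xi=0$. These vectors $b_a(q')$ span $E$, so $\xi=0$, and then likewise $\eta=0$. In particular, $\mu(\mathcal G)=1$.

**Lemma 3.** *Every quasimode tends to $0$ in $L^2_{\rm loc}(\mathcal G)$.*

*Proof.* We may pass to subsequences. The vector fields $Y_a=w_aX_a$ are divergence free and locally Lipschitz on $\Omega$. By (2) and (7),
$$(A-i\lambda_n)f_n=\tilde h_n-\sum_aY_ag_{a,n},\tag{10}$$
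where $g_{a,n}=Y_af_n$ and $\tilde h_n=h_n-\sqrt2\sum_ac_ag_{a,n}$ tend to $0$ in $L^2_{\rm loc}(\Omega)$.

*Step 1: any weak limit $f$ in $L^2(\mu)$ is zero.* If $|\lambda_n|\to\infty$, divide (10) by $\lambda_n$. Otherwise we may assume $\lambda_n\to\lambda$, so that $Af=i\lambda f$ and $Y_af=0$ on $\Omega$.

Almost every ray avoids collisions, so $f(q+tv,v)=e^{i\lambda t}f(q,v)$ almost everywhere for each $t\ge0$. Thus $|f(\cdot,v)|$ is constant for almost every $v$. The Fourier coefficients in $q$ therefore exist, and they satisfy $(\ell\cdot v-\lambda)\hat f(\ell,v)=0$. Hence $f$ depends only on $v$. The equations $Y_af=0$ now make $f$ constant, and its mean is zero.

*Step 2: the defect measure.* We use the theorem of Gérard [Gé] and Tartar [Ta]. Along a subsequence there is a nonnegative Radon measure $\mathfrak m$ on the cosphere bundle of $\Omega$ such that
$$\langle Bf_n,f_n\rangle_{L^2(dq\,dv)}\to\int\beta\,d\mathfrak m$$
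for every classical pseudodifferential operator $B$ of order zero with compactly supported kernel and principal symbol $\beta$. The projection of $\mathfrak m$ to $\Omega$ is the vague limit of $|f_n|^2dq\,dv$.

Let $(\xi,\eta)$ be dual to $(q,v)$. On $\{r_a<r_c\}$, the field $X_a$ is smooth and $X_af_n\to0$ locally in $L^2$. So $b_a\cdot\eta=0$ on the part of $\operatorname{supp}\mathfrak m$ above that set.

*Step 3: propagation.* The commutator of a Lipschitz function with a classical operator of order one is bounded on $L^2$ [CM]. For a Lipschitz function $u$,
$$[u\partial,B]=[u,\partial B]+[\partial,B]u+B(\partial u).$$
So $[Y_a,B]$ is bounded, and hence $Y_aBf_n$ and $Y_aB^*f_n$ are bounded in $L^2$. By (10),
$$\langle[A,B]f_n,f_n\rangle=-\langle Bf_n,\tilde h_n\rangle-\langle\tilde h_n,B^*f_n\rangle-\sum_a\big(\langle Y_aBf_n,g_{a,n}\rangle+\langle g_{a,n},Y_aB^*f_n\rangle\big)\to0.$$
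To justify the integrations by parts, mollify (10) for fixed $n$. By Friedrichs' lemma, the commutators of the mollifier with the Lipschitz fields $A$ and $Y_a$ tend strongly to zero in $L^2_{\rm loc}$.

The principal symbol of $[A,B]$ is $(v\cdot\nabla_q-\xi\cdot\nabla_\eta)\beta$. Hence $\mathfrak m$ is invariant under the local flow induced by
$$(q,v,\xi,\eta)\mapsto(q+tv,v,\xi,\eta-t\xi).$$
By Step 2, every point of its support gives a nonzero solution of (9). So $\mathfrak m$ vanishes above $\mathcal G$. ∎

## 4. The corrector estimate

Fix a quasimode throughout Sections 4–6, and put
$$\nu_n=|f_n|^2\mu,\qquad m_n=|f_n|^2\,dq\,d\gamma.$$
By (3) and (7),
$$\int J\,d\nu_n\le C.\tag{11}$$
They also give, for compact $K\subset M^\circ\cap\{r_a<r_c\}$,
$$\int_{K\times E}(1+s_a^2)\,\big||f_n|^2-|\Pi_af_n|^2\big|\,dq\,d\gamma\to0.\tag{12}$$
Under $|\Pi_af_n|^2dq\,d\gamma$, the variable $s_a$ is $N(0,2)$, independently of $q$ and of the component of $v$ orthogonal to $b_a$.

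If a test function $\varphi$ is supported in $K\times E$ with $K\subset M^\circ$ compact, then
$$\int A\varphi\,dm_n\to0.\tag{13}$$
To see this, apply (8) to $e^U\varphi$ and use $\mathcal A(e^U\varphi)=e^U(A\varphi-\sum_aF_aX_a^*\varphi)$. The force terms equal $\int F_a\varphi\,X_a|f_n|^2dq\,d\gamma$. They tend to zero by (7), since $|F_a|\le C_Kw_a$ on $K$.

Velocities might escape to infinity, so we compactify. Let $\bar E$ be the closure of the image of $v\mapsto(\ell\cdot v)_{\ell\in\Lambda}$ in $[-\infty,\infty]^\Lambda$. We still write $\ell\cdot v$ for its coordinates. Each component of $v_a$ is a multiple of such a coordinate, and $E$ is the open subset on which every $v_a$ is finite. Along a subsequence, $m_n$ converges vaguely to a Radon measure $m$ on $M^\circ\times\bar E$.

Put $r_0=r_c/4$.

**Lemma 4.** *The measure $m$ is finite and nonzero. For each pair $a$, the velocity $v_a$ is finite $m$-almost everywhere on $\{r_a<r_0\}$, and*
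$$m(r_a<\delta)\le C\delta\quad(\delta>0),\qquad\int_{r_a<r_0}\frac{|v_a^\perp|^2}{r_a}\,dm<\infty.$$

*Proof. Step 1: the corrector.* Let $\chi_0$ be smooth and nonincreasing, equal to $1$ on $[0,r_0]$ and to $0$ on $[2r_0,\infty)$. Let $\varrho_\delta$ be a smooth radial function on $\mathbb T$ with radial derivative
$$\varrho_\delta'(r)=\chi_0(r)\,\frac r{\sqrt{r^2+\delta^2}}.$$
Its Hessian has eigenvalues $\varrho_\delta''\ge-C$ and $\varrho_\delta'/r\ge0$, uniformly in $\delta$. Define
$$\Phi_\delta=\sum_a\varrho_\delta'(r_a)s_a,\qquad D_\delta=\sum_a\mathbf 1_{r_a<r_0}\left[\frac{\delta^2s_a^2}{(r_a^2+\delta^2)^{3/2}}+\frac{|v_a^\perp|^2}{(r_a^2+\delta^2)^{1/2}}\right].$$
Since $A\Phi_\delta=\sum_a\big(\varrho_\delta''s_a^2+\varrho_\delta'|v_a^\perp|^2/r_a\big)$, we have
$$A\Phi_\delta\ge D_\delta-C\sum_a\mathbf 1_{r_a\le2r_0}s_a^2,\qquad|\nabla_v\Phi_\delta|\le C,\qquad\Phi_\delta^2\le CJ.\tag{14}$$
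For $a=\{i,j\}$, the lower bound on the Hessian gives
$$X_a\Phi_\delta=2\varrho_\delta'(r_a)+\sum_{l\ne i,j}e_{ij}\cdot\big(\nabla\varrho_\delta(q_i-q_l)-\nabla\varrho_\delta(q_j-q_l)\big)\ge2\varrho_\delta'(r_a)-Cr_a.$$
Hence there is $\delta_0\in(0,r_0)$ such that, for all $\delta\le\delta_0$,
$$X_a\Phi_\delta\ge0\ \text{ on }\{r_a\le\delta_0\},\qquad D_\delta\ge\frac1{3\delta}\sum_a\mathbf 1_{r_a<\delta}\,s_a^2.\tag{15}$$
We assume $\delta\le\delta_0$ from now on.

*Step 2: $m\ne0$.* The force $F_a$ is bounded below, and it is bounded on $\{r_a\ge\delta_0\}$. Thus $F_aX_a\Phi_\delta\ge-C$, and
$$\mathcal A\Phi_\delta\ge D_\delta-C(1+J).$$
Apply (8) to $\arctan\Phi_\delta$. By (11) and (14), $\int D_\delta(1+J)^{-1}d\nu_n\le C$, uniformly in $n$ and $\delta$.

By (3) and (7), $\nu_n(r_a<r_0,\ |s_a|<u)\le Cu+o(1)$ for $u>0$. Splitting according to whether $J>R$ or $|s_a|<u$ gives
$$\nu_n(r_a<\delta)\le\frac CR+Cu+\frac{C\delta(1+R)}{u^2}+o(1).$$
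Choose $R$ large, then $u$ small, then $\delta$ small. We obtain $\nu_n(\min_ar_a\ge\delta)\ge1/2$ for large $n$. Hence $m\ne0$.

*Step 3: the bounds.* Let $2\varepsilon\le\delta_0$ and $\beta(x)=R\arctan(x/R)$. Gaussian integration by parts, (7) and (15) give
$$\int p_as_a\beta(\Phi_\delta)\,dm_n=\int p_a\beta'(\Phi_\delta)X_a\Phi_\delta\,dm_n+o(1)\ge o(1).$$
Apply (13) to $\psi_\varepsilon\beta(\Phi_\delta)$ and use (4), (14) and (12). This yields
$$\limsup_n\int\psi_\varepsilon\beta'(\Phi_\delta)D_\delta\,dm_n\le C\int\psi_\varepsilon\,dm,$$
with $C$ independent of $\varepsilon,\delta,R$. For any $H>0$, (11) and (14) also give
$$\int\psi_\varepsilon\min(D_\delta,H)\,dm_n\le2\int\psi_\varepsilon\beta'(\Phi_\delta)D_\delta\,dm_n+C_\varepsilon HR^{-2}.$$
Extend $D_\delta$ to $M^\circ\times\bar E$ by the value $+\infty$ wherever some pair has $r_a<r_0$ and infinite $v_a$. The extension is lower semicontinuous. Letting $n$, $R$ and $H$ tend to infinity, in that order, gives
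$$\int\psi_\varepsilon D_\delta\,dm\le C\int\psi_\varepsilon\,dm.\tag{16}$$

In particular, $v_a$ is finite almost everywhere on $\{r_a<r_0\}$. By (12), on this set $s_a$ is $N(0,2)$ and independent of $q$ under $m$. So (15) and (16) imply
$$\sum_a\int_{r_a<\delta}\psi_\varepsilon\,dm\le C\delta\int\psi_\varepsilon\,dm.$$
Fix $\delta_1\le\delta_0$ with $C\delta_1\le1/2$. Then $\int\psi_\varepsilon\,dm\le2m(\min_ar_a\ge\delta_1)<\infty$. Letting $\varepsilon\to0$ proves finiteness and the first bound. Letting $\delta\to0$ in (16) then proves the second. ∎

## 5. Flat clusters carry no mass

Let $V\subset\mathbb R^d$ be a subspace of dimension $k$, with $1\le k<d$. Let $\mathrm{Flat}(V)$ be the set of $q\in M^\circ$ containing $k+2$ particles, at mutual distances less than $r_c/2$, whose difference vectors $x_{ij}$ span $V$.

**Lemma 5.** $m(\mathrm{Flat}(V)\times\bar E)=0$.

The idea is that a flat cluster of $k+2$ points carries a *self-stress*: central forces that balance at every point, as in rigidity theory [Co]. For a nearly flat cluster, these forces push only in the normal directions. We show that this would make the cluster less flat, with high probability, in both directions of time. That contradicts approximate stationarity.

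*Proof. Step 1: the self-stress.* Label the cluster $0,\dots,k+1$, and put $x_0=0$, $x_i=x_{i0}$ and $x=(x_1,\dots,x_{k+1})$. By relabelling and a countable covering, it suffices to treat $q\in M_{2\varepsilon}$ with $x(q)\in O$. Here $O$ is a small ball about a flat cluster for which $x_1,\dots,x_k$ is a basis of $V$. We fix $\varepsilon$ and $O$; constants may depend on them.

Let $\pi_V$ be the orthogonal projection onto $V$. On $O$, define smooth coefficients $\alpha_i(x)$ by
$$\alpha_{k+1}=1,\qquad\sum_{i=0}^{k+1}\alpha_i=0,\qquad\sum_{i=0}^{k+1}\alpha_i\,\pi_Vx_i=0.$$
Put $G=\sum_i\alpha_ix_i\in V^\perp$, regarded also as a function of $q$. Flat clusters satisfy $G=0$, and $\{G=0\}$ is Lebesgue null.

Let $\zeta\in E$ have entries $\alpha_iG$ on the cluster and zero elsewhere. Since $\sum_j\alpha_j(x_i-x_j)=-G$,
$$\zeta=-\sum_{0\le i<j\le k+1}\alpha_i\alpha_jr_{ij}\,b_{ij},\qquad|\zeta|\le C|G|.\tag{17}$$
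Moving $q$ with velocity $\zeta$ moves $x$ with velocity $\tilde\zeta=((\alpha_i-\alpha_0)G)_i$. This motion leaves each $\pi_Vx_i$ unchanged, and hence leaves $\alpha$ unchanged. Therefore
$$DG(x)\tilde\zeta(x)=|\alpha|^2G(x),\qquad|\alpha|\ge1.$$
Shrink $O$ so that the oscillation of $DG$ on $O$, multiplied by $|\tilde\zeta(x)|$, is at most $|G(x)|/4$. Then, for $x,x',x''\in O$ and every nonzero integer $l$,
$$|G(x')-G(x'')|\ge3|G(x)|-C\,|x'-x''-4l\tilde\zeta(x)|.\tag{18}$$

Let $B_\delta=\{q\in M_{2\varepsilon}:x(q)\in O,\ |G|<\delta\}$. This set is open, and $m_n\le C\nu_n$ above it. So it suffices to prove
$$p:=\lim_{\delta\to0}\liminf_n\nu_n(B_\delta\times E)=0.$$

Let $T_s(q,v)=(q,v+s\zeta(q))$. By (17) and (7), $\zeta\cdot\nabla_vf_n\to0$ in $L^2(B_\delta\times E,\mu)$. By (3), the norm of $(\zeta\cdot v)f_n$ in that space is at most $C\delta+o(1)$. Differentiating the Lebesgue density of $\nu_n$ along $\zeta$ therefore gives
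$$\|(T_s)_*\nu_n-\nu_n\|_{\mathrm{TV}(B_\delta\times E)}\le C|s|\delta+o(1).\tag{19}$$

*Step 2: comparison with the driftless process.* Let $\mathbf P$ be the stationary path law. Let $\mathbf P_n=|f_n(Z_0)|^2\mathbf P$, which is the law started from $\nu_n$. Under $\mathbf P$, the process
$$e^{-i\lambda_nt}f_n(Z_t)-f_n(Z_0)-\int_0^te^{-i\lambda_ns}h_n(Z_s)\,ds$$
is a martingale, and
$$\mathbf E|e^{-i\lambda_n}f_n(Z_1)-f_n(Z_0)|^2=-2\operatorname{Re}\int_0^1e^{-i\lambda_ns}\langle P_sh_n,f_n\rangle_\mu\,ds\le2\|h_n\|.$$
Apply Doob's inequality to a càdlàg modification. It gives random variables $\omega_n\to0$ in $L^2(\mathbf P)$ such that, for each $s\in[0,1]$,
$$\big||f_n(Z_s)|-|f_n(Z_0)|\big|\le\omega_n\quad\text{almost surely}.\tag{20}$$
The event $\{\omega_n>|f_n(Z_0)|/2\}$ has $\mathbf P_n$-probability at most $4\mathbf E\omega_n^2$. Off this event, $|f_n(Z_0)|^2\le4|f_n(Z_s)|^2$ for almost every $s$. Thus (11) and Markov's inequality give, for $t\le1$,
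$$\mathbf P_n\Big(\int_0^tJ(Z_s)\,ds\ge\sqrt t\Big)\le C\sqrt t+o(1).$$

Stop the process at time $t$, or earlier if $\int J\,ds$ reaches $\sqrt t$. Until then,
$$\int|s_a|\mathbf 1_{r_a\le2\varepsilon}\,ds\le Ct^{3/4}.$$
Since $\dot r_a=s_a$ on this region, for small $t$ a path starting in $M_{2\varepsilon}$ stays in $M_\varepsilon$ until it is stopped. The drift (6) up to that time has energy at most $C\sqrt t$. By the Girsanov and Pinsker bounds, removing it changes the law by at most $Ct^{1/4}$ in total variation.

Define
$$\mathcal E=\{q_0\in B_\delta,\ q_t\in B_\delta,\ |G(q_t)|\le|G(q_0)|\}.$$
We have shown that
$$\mathbf P_n(\mathcal E)\le\int\hat{\mathbf P}_z(\mathcal E)\,\nu_n(dz)+Ct^{1/4}+o(1).\tag{21}$$

*Step 3: $\mathcal E$ is unlikely.* Fix an integer $H$ and a point $z=(q,v)\in B_\delta\times E$ with $G(q)\ne0$. Run (5) from the points $T_{4l/t}z$, $1\le l\le H$, with the same Brownian motions. Lift the position paths $q^l$ to $E$, with a common starting point.

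Consider two of these solutions, and write $\Delta$ for their difference. The Lipschitz bound, Itô's isometry and Gronwall's lemma give, for $s\le1$,
$$\mathbf E|\Delta q_s|^2\le Cs^2|\Delta v_0|^2,\qquad\mathbf E|\Delta v_s-\Delta v_0|^2\le Cs^3|\Delta v_0|^2.$$
The constants do not depend on $v$. Integrating in time,
$$\mathbf E\big|q_t^l-q_t^{l'}-4(l-l')\zeta(q)\big|^2\le C_Ht^3|G(q)|^2.$$
Fix a small constant $c>0$. Outside an event of probability $C_Ht^3$, all these errors are at most $c|G(q)|$.

Suppose the errors are this small and that two of the endpoints lie in $B_\delta$. For $\delta$ small in terms of $H$, the difference of their $x$-coordinates equals the lifted difference, since the two are small and congruent modulo $L$. If $c$ is small enough, (18) then gives
$$|G(q_t^l)-G(q_t^{l'})|>2|G(q)|.$$
So at most one of the $H$ paths belongs to $\mathcal E$. Consequently
$$\sum_{l=1}^H\hat{\mathbf P}_{T_{4l/t}z}(\mathcal E)\le1+C_Ht^3.$$
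Integrate against $\nu_n$ and use (19) and (21):
$$\mathbf P_n(\mathcal E)\le H^{-1}+C_Ht^3+Ct^{1/4}+CH\delta/t+o(1).\tag{22}$$

*Step 4: time reversal.* The proof of (22) used only the normalization of $f_n$, the convergence $w_aX_af_n\to0$, and (20). By Proposition 2, $(\mathcal RZ_{T-s})_{0\le s\le T}$ has the same $\mathbf P$-law as $(Z_s)_{0\le s\le T}$ for every $T$. So $f_n\circ\mathcal R$ has these three properties too, and (22) holds for it.

By (20), we may replace the weight $|f_n(Z_0)|^2$ by $|f_n(Z_t)|^2$ at cost $o(1)$. Reversing time then gives
$$\mathbf P_n\big(q_0,q_t\in B_\delta,\ |G(q_0)|\le|G(q_t)|\big)=\mathbf E\big[|f_n(\mathcal RZ_0)|^2\mathbf 1_{\mathcal E}\big]+o(1).$$
Add the two estimates. Since $H$ is arbitrary,
$$u(t):=\lim_{\delta\to0}\limsup_n\mathbf P_n(q_0,q_t\in B_\delta)\longrightarrow0\quad\text{as }t\to0.$$

Finally, apply Cauchy–Schwarz to $\sum_{j=1}^H\mathbf 1_{B_\delta}(q_{jt})$ under $\mathbf P_n$, where $Ht\le1$. Using (20) to shift the time origin, we get
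$$H^2p^2\le H+\sum_{j\ne j'}u(|j-j'|t).$$
Letting $t\to0$ and then $H\to\infty$ gives $p=0$. ∎

## 6. There are no quasimodes when $r_c>r_*$

Permutations of the particles preserve $\Lambda$, so they act continuously on $M\times\bar E$. Let $m^s$ be the average of $m$ over all permutations, extended by zero to the collision set. It satisfies the conclusions of Lemmas 4 and 5.

Symmetrization lets us continue free transport through collisions. Up to relabelling, a head-on bounce is the same as two particles passing through each other.

**Lemma 6.** *If $\ell\in\Lambda\setminus\{0\}$ and $B\subset\{v\in\bar E:\ell\cdot v\ne0\}$ is Borel, then*
$$\int e^{i\ell\cdot q}\,\mathbf 1_B(v)\,dm^s=0.$$

*Proof.* Consider finite products $\chi(v)=\prod_j\chi_j(\ell_j\cdot v)$, with $\ell_j\in\Lambda$ and each $\chi_j$ smooth and constant near $+\infty$ and near $-\infty$. Require that $\ell_1=\ell$ and that $\chi_1$ vanishes near $0$. By Stone–Weierstrass, it suffices to prove the claim with $\chi$ in place of $\mathbf 1_B$.

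Let $\varphi$ be the permutation average of $e^{i\ell\cdot q}\chi(v)/(i\ell\cdot v)$. It is smooth and bounded, with bounded gradient. The function $A\varphi$ is the permutation average of $e^{i\ell\cdot q}\chi(v)$, so we must show that $\int A\varphi\,dm=0$. By (13) and (4),
$$\int\psi_\varepsilon A\varphi\,dm=-\lim_n\sum_a\int p_as_a\varphi\,dm_n.\tag{23}$$

Let $R_a(q,v)=(q,v-s_ab_a)$. This reflection reverses $s_a$, so (12) gives
$$\int p_as_a\varphi\,dm_n=\frac12\int p_as_a(\varphi-\varphi\circ R_a)\,dm_n+o(1).$$
For $a=\{i,j\}$, the reflected velocity is at distance $\sqrt2|v_a^\perp|$ from the velocity obtained by exchanging $v_i$ and $v_j$. By symmetry of $\varphi$, exchanging these velocities has the same effect as exchanging $q_i$ and $q_j$. Hence
$$|\varphi-\varphi\circ R_a|\le C\big(r_a+\min(1,|v_a^\perp|)\big).$$
Lemma 4 gives $\int p_a\,dm\le C$ uniformly in $\varepsilon$. By Cauchy–Schwarz, (12) and (4), the right side of (23) is therefore bounded in absolute value by
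$$C\sum_a\Big(\varepsilon^2+\int_{r_a\le2\varepsilon}\frac{|v_a^\perp|^2}{r_a}\,dm\Big)^{1/2}.$$
By Lemma 4, this tends to zero as $\varepsilon\to0$. ∎

**Proposition 7.** *If $r_c>r_*$, there is no quasimode.*

*Proof.* Suppose there is one, and construct $m$ and $m^s$ as above.

*Step 1: an invariant set of positions.* For $v\in\bar E$, the set $\Lambda(v)=\{\ell\in\Lambda:\ell\cdot v=0\}$ is a subgroup. There are countably many subgroups of $\Lambda$. Fix one, $\Lambda_0$, with $m^s(\Lambda(v)=\Lambda_0)>0$. We will show that $\Lambda_0=\{0\}$.

Let $\rho$ be the position marginal of $m^s$ restricted to $\{\Lambda(v)=\Lambda_0\}$. Put
$$Q=\operatorname{supp}\rho\subset M,\qquad\Theta=\Lambda_0^\perp\subset E.$$
The subspace $\Theta$ is spanned by vectors in $(L\mathbb Z^d)^N$. By Lemma 6, the Fourier coefficients of $\rho$ vanish outside $\Lambda_0$. Hence $Q+\Theta=Q$.

Let $O$ be a relatively compact open subset of $\{q\in M^\circ:r_a<r_c,\ \ell\cdot b_a\ne0\}$. By (12),
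$$m_n(O\times\{|\ell\cdot v|<u\})\le Cu+o(1),$$
so $m(O\times\{\ell\cdot v=0\})=0$. This holds for all $a$, $\ell$ and $O$, and therefore also for $m^s$. Taking $\ell\in\Lambda_0$ gives
$$q\in Q,\quad0<r_a(q)<r_c\quad\Longrightarrow\quad b_a(q)\in\Theta.\tag{24}$$

*Step 2: clusters.* Fix $q^0\in Q\cap M^\circ$ and put $Q_0=q^0+\Theta\subset Q$. Join $i$ and $j$ by an edge if $r_{ij}<r_c$ somewhere on $Q_0$. Let
$$V_{ij}=\{u_i-u_j:u\in\Theta\}\subset\mathbb R^d.$$
This subspace is spanned by vectors in $L\mathbb Z^d$, so its image in $\mathbb T$ is a subtorus.

If $\{i,j\}$ is an edge, connectedness of $Q_0$ provides $q'\in Q_0$ with $0<r_{ij}(q')<r_c$. Apply (24) at $q'+u$ for small $u\in\Theta$. We obtain $(x_{ij}(q')+u_i-u_j)^{ij}\in\Theta$. It follows that
$$0\ne x_{ij}(q')\in V_{ij},\qquad y^{ij}\in\Theta\quad\text{for all }y\in V_{ij}.$$
If $\{j,l\}$ is another edge, the vectors $y^{ij}$ show that $V_{ij}\subset V_{jl}$. By symmetry the two spaces are equal.

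Thus all edges of a connected component $I$ with $|I|\ge2$ share one nonzero subspace $V_I$. Let $S_I\subset\mathbb T$ be its subtorus. Summing along paths in the graph gives three facts:

* $V_{ij}\subset V_I$ for all $i,j\in I$.
* $q_i-q_j\in S_I$ throughout $Q_0$, for all $i,j\in I$.
* $\Theta$ contains every vector of $E$ that is supported on $I$ and has entries in $V_I$.

So, within $Q_0$, the particles of $I$ can be given arbitrary relative positions in $S_I$ while the other particles stay fixed.

*Step 3: a large cluster.* The torus $S_I$ has $2^{\dim V_I}$ points of order at most two. Their mutual distances are at least $L/2>r_c$.

Suppose that $|I|\le2^{\dim V_I}$ for every component with $|I|\ge2$. Place each component on a translate of these points. Different components are always at distance at least $r_c$, so we obtain a configuration with all $r_{ij}\ge r_c$. This contradicts $r_c>r_*$. Hence some component satisfies
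$$|I|\ge2^k+1\ge k+2,\qquad k=\dim V_I\ge1.$$

Suppose $k<d$. Choose $q''\in Q_0$ in which $k+2$ particles of $I$ have mutual distances in $(0,r_c/2)$ and differences spanning $V_I$. At every nearby point of $Q$, these differences lie in $V_I$ by (24), and they still span it. So a neighbourhood of $q''$ in $Q$ lies in $\mathrm{Flat}(V_I)\cup(M\setminus M^\circ)$. By Lemma 5 this set is $\rho$-null, contradicting $q''\in\operatorname{supp}\rho$.

Therefore $k=d$. A particle of $I$ can now be moved next to any particle outside $I$, with a second particle of $I$ moving oppositely. So $I$ contains all the particles. This gives $\Theta=E$ and $\Lambda_0=\{0\}$.

*Step 4: conclusion.* We have shown that $\Lambda(v)=\{0\}$ for $m^s$-almost every $v$. By Lemma 6, $m^s$ is the product of Lebesgue measure on $M$ and a measure on $\bar E$.

By Lemma 4, each $v_a$ is finite on $\{r_a<r_0\}$. The product structure makes it finite almost everywhere, so the velocity measure is carried by $E$. Hence $m^s$-almost every point is generic. Since $0\ne m\le N!\,m^s$, we get $m(\mathcal G)>0$. This contradicts Lemma 3. ∎

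## 7. Proof of Theorem 1

Existence and invariance were proved in Proposition 2.

### 7.1. Convergence in $L^2$

Suppose first that $r_c>r_*$. By Proposition 7 and the core property, there is $c>0$ such that
$$\|(\mathcal L-i\lambda)f\|\ge c\|f\|\qquad(\lambda\in\mathbb R,\ f\in D(\mathcal L)\cap L_0^2).$$
The spectrum on $L_0^2$ lies in the closed left half-plane, and its boundary consists of approximate eigenvalues. So the resolvent exists and is bounded on the imaginary axis. The Gearhart–Prüss theorem [Pr] says that a bounded strongly continuous semigroup on a Hilbert space with this property decays exponentially in norm. This proves the first estimate in (b).

At every density, we claim that
$$\Xi(t):=\sup_{|g|\le1}\|P_tg-\mu(g)\|\longrightarrow0.\tag{25}$$
Let $K\subset\mathcal G$ be compact and let $\varepsilon>0$. There is $C$ such that
$$\|\mathbf 1_Kf\|^2\le\varepsilon\|f\|^2+C\|(\mathcal L-i\lambda)f\|^2\qquad(\lambda\in\mathbb R,\ f\in D(\mathcal L)\cap L_0^2).$$
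Otherwise, normalized counterexamples in the core would form a quasimode contradicting Lemma 3.

Choose a real $\vartheta\in C_c^\infty(0,1)$ with $\int\vartheta^2=1$. Apply the inequality to the Fourier transform in time of $\vartheta(t/T)P_tf$. Plancherel's theorem gives
$$\frac1T\int_0^T\vartheta(t/T)^2\|\mathbf 1_KP_tf\|^2dt\le(\varepsilon+C'T^{-2})\|f\|^2.$$
This extends to all $f\in L_0^2$ by density. Since $\|P_tf\|$ is nonincreasing,
$$\Xi(T)^2\le\varepsilon+C'T^{-2}+4\mu(K^c).$$
As $\mu(\mathcal G)=1$, this proves (25).

### 7.2. An absolutely continuous component

The noise coefficients are only locally Lipschitz, so we use a direct argument in the spirit of [BH].

**Lemma 8.** *For $z$ in a set of positive $\mu$-measure, $P_1(z,\cdot)$ is not singular with respect to $\mu$.*

*Proof.* Fix $(q,v)\in\mathcal G$. Choose $T$ and $\varepsilon$ so that the segment $q+[0,T]v$ lies in $M_{2\varepsilon}$ and the equations (9) with $t\le T$ force $\xi=\eta=0$. By duality, the map
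$$u\mapsto\int_0^T\sum_a\big((T-t)\sigma_a(q+tv),\ \sigma_a(q+tv)\big)u_a(t)\,dt$$
from bounded controls to $E\times E$ is onto. Let $y\mapsto u^y$ be a linear right inverse.

Start (5) from $(q,Rv)$, with $R$ large. The rescaled process $(q_{t/R},v_{t/R}/R)$ starts from $(q,v)$ and solves (5) with $\sigma_a$ replaced by $\kappa\sigma_a$, where $\kappa=R^{-3/2}$. For $|y|<1$, let $Z^y$ be the solution of this rescaled equation driven by $W+\int u^y\,dt$, lifted to $E\times E$. Itô's isometry and Gronwall's lemma give
$$\mathbf E\sup_{t\le T}|q_t^y-q-tv|^2\le C\kappa^2,\qquad\mathbf E\sup_{t\le T}|Z_t^y-Z_t^{y'}|^2\le C\kappa^2|y-y'|^2.$$
The velocity difference satisfies
$$d(v^y-v^{y'})=\kappa\sum_a\Big[\big(\sigma_a(q^y)-\sigma_a(q^{y'})\big)(dW_a+u_a^{y'}dt)+\sigma_a(q^y)u_a^{y-y'}dt\Big].$$
Inserting the two bounds yields
$$\mathbf E|Z_T^y-Z_T^{y'}-\kappa(y-y')|^2\le C\kappa^4|y-y'|^2.$$
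By the difference quotient criterion, $y\mapsto Z_T^y$ is almost surely in $W^{1,2}$, and
$$\mathbf E\int_{|y|<1}|\kappa^{-1}\nabla_yZ_T^y-\mathrm{Id}|^2dy\le C\kappa^2.$$
So for large $R$ there is a set of pairs $(W,y)$ of positive measure on which the Jacobian is invertible and the path stays in $M_\varepsilon$.

A Sobolev map and its gradient agree with a $C^1$ map and its gradient outside sets of arbitrarily small measure [EG]. By the inverse function theorem, the preimage of a null set therefore meets the set of invertible Jacobian in a null set.

Thus, given any Lebesgue null set, there is $y$ such that with positive probability $Z^y$ stays in $M_\varepsilon$ and ends outside that set. By the Cameron–Martin theorem, the same holds for $y=0$. Undoing the scaling and using the equivalence stated after (6), we find that $P_{T/R}((q,Rv),\cdot)$ is not singular.

By invariance of $\mu$, an absolutely continuous component stays absolutely continuous and keeps its mass at later times. So $P_1((q,Rv),\cdot)$ is not singular for all large $R$. Since $\mathcal G$ has full measure, polar coordinates in $v$ finish the proof. ∎

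### 7.3. Convergence in total variation

Fix $T\ge1$. By Lemma 8, we can write $P_T=\mathsf K+\mathsf Q$ with nonnegative kernels, where $\mathsf K(z,\cdot)$ has density at most $1$ with respect to $\mu$ and $\mu(\mathsf K1)>0$. For $l\le n$,
$$P_{nT}=\mathsf Q^lP_{(n-l)T}+\sum_{j<l}\mathsf Q^j\mathsf KP_{(n-1-j)T}.$$
The measure $\mathsf Q^j\mathsf K(z,\cdot)$ has density at most $\mathsf Q^j1(z)$. Densities evolve under $P_t^*=\mathcal RP_t\mathcal R$. Hence, for almost every $z$,
$$\Delta_{nT}(z)\le\mathsf Q^l1(z)+\sum_{j<l}\mathsf Q^j1(z)\,\Xi((n-1-j)T).\tag{26}$$
Note also that $\Delta_t(z)$ is nonincreasing in $t$.

*Proof of (a).* The functions $\mathsf Q^l1$ decrease to a limit $g$ with $g=\mathsf Qg\le P_Tg$. Invariance gives $g=P_Tg$ almost everywhere, so $g$ is constant by (25). Since $\mu(\mathsf Q1)<1$, the constant is zero. Let $n\to\infty$ and then $l\to\infty$ in (26).

*Proof of the second estimate in (b).* Take $T$ so large that $P_T$ has norm at most $1/2$ on $L_0^2$. We claim that $\mathsf Q$ has norm less than $1$ on $L^2(\mu)$. If not, there are $g_j\ge0$ with $\|g_j\|=1$ and $\|\mathsf Qg_j\|\to1$. From
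$$\|\mathsf Qg_j\|^2\le\|P_Tg_j\|^2\le1-\tfrac34\operatorname{Var}_\mu(g_j)$$
we get $g_j\to1$. Hence $\|\mathsf Q1\|=1$, which contradicts $\mu(\mathsf K1)>0$.

Since $\Xi(jT)\le2^{-j}$, inequality (26) with $l=n$ gives $\|\Delta_{nT}\|\le Ce^{-c'n}$ for some $c'>0$. A constant multiple of $\sum_{n\ge0}e^{c'n/2}\Delta_{nT}$ serves as $\Psi$.

### 7.4. Proof of (c)

If $r_c<r_*$, there is a ball $B(q^*,2\delta)\subset M$ on which no pair interacts. Take $\delta$ small enough that this ball is Euclidean. For $0<u\le\delta/t$, put
$$S=B(q^*,\delta)\times\{|v|<u\},\qquad S'=B(q^*,\delta+ut)\times\{|v|<u\}.$$
Starting from $S$, the motion is free up to time $t$ and ends in $S'$. Thus
$$\frac{\operatorname{Var}_\mu(P_t\mathbf 1_{S'})}{\operatorname{Var}_\mu(\mathbf 1_{S'})}\ge\frac{\mu(S)-\mu(S')^2}{\mu(S')}\longrightarrow1\quad\text{as }u\to0.$$
So $P_t$ has norm $1$ on $L_0^2$.

For $z\in S$, the law $P_t(z,\cdot)$ is a point mass, so $\Delta_t(z)=1$. Taking $u=\delta/t$ gives $\int\Delta_t\,d\mu\ge\mu(S)\ge c\,t^{-d(N-1)}$ for $t\ge1$. ∎
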